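\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\K{\mathbb{K}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}

\title{Syzygies of power ideals of graphs and hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Postnikov and Shapiro attached to a graph a monomial ideal and an ideal
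generated by powers of linear forms. They proved that the two ideals have the
same Hilbert series and conjectured that they have the same graded Betti
numbers. We prove this for every graph, over any field whose characteristic is
zero or at least the number of edges. The bound on the characteristic is sharp.
More generally, we express the graded Betti numbers of the central zonotopal
algebra of any hyperplane arrangement through the M\"obius function of its
lattice of flats. In characteristic zero we construct the minimal free
resolution, whose differentials are given by residues. Finally, we show that
the central algebra is the only member of the Ardila--Postnikov family of
zonotopal algebras whose graded Betti numbers are determined by the matroid.
\end{abstract}

\maketitle

\section{Introduction}

The number of spanning trees of a graph $G$ is the dimension of two rather
different graded algebras. The algebra $\A_G$ is defined by a monomial ideal
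$\I_G$, whose standard monomials are the $G$-parking functions. The algebra
$\B_G$ is defined by an ideal $\J_G$ generated by powers of linear forms. The
main theorem of Postnikov and Shapiro~\cite[Theorem~3.1]{PS} says that the
parking functions give a basis of $\B_G$ as well, so that the two algebras have
the same Hilbert series. They conjectured that $\I_G$ and $\J_G$ even have the
same graded Betti numbers~\cite[Conjecture~6.10]{PS}. In this paper we prove
this conjecture for all graphs.

The syzygies of the monomial ideal are well understood. Its minimal free
resolution was found by Dochtermann and Sanyal~\cite{DS}, by Manjunath,
Schreyer, and Wilmes~\cite{MSW}, and by Mohammadi and Shokrieh~\cite{MoSh}.
Much less was known about $\J_G$, which is not multigraded and does not in
general have $\I_G$ as an initial ideal. Conjecture~6.10 of~\cite{PS} was
stated for a wider class of deformations of monomial ideals, and
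Schenck~\cite{Sche} showed that it is false in that generality. His example
does not come from a graph. In the positive direction, Shan~\cite{Shan} proved
the conjecture for a two-parameter family of complete multigraphs on four
vertices. As far as we know, it has remained open even for complete graphs.

Our argument works for an arbitrary hyperplane arrangement, where $\B_G$
becomes the central zonotopal algebra of~\cite{BDR,HR,AP1}. We show that each
flat contributes syzygies in a single homological degree and a single internal
degree, and that their number is given by the M\"obius function. To do so, we
view the dual of the Koszul complex as a complex of polynomial differential
forms and split it into a direct sum over flats. Each summand is the product of
a space of closed forms and a complex that the Euler vector field contracts
onto the constants. The latter complexes have appeared in the work of Rhoades,
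Tewari, and Wilson~\cite{RTW} and of Crowley and Larson~\cite{CL} on zonotopal
algebras in superspace.

We then describe the minimal free resolution itself. Its terms are modules of
rational differential forms on the intersections of hyperplanes, and its
differentials are residue maps.

The central algebra is the member $k=-1$ of a family of algebras indexed by an
integer $k$, see~\cite{AP1}. Their Hilbert series depend only on the matroid
for $k\geq -2$, see~\cite{AP1,HR,CL}, but not for $k\leq -6$, see~\cite{AP2}.
One may therefore hope for a formula for the Betti numbers in the whole range
$k\geq -2$. We show that no such formula exists: the graded Betti numbers are
invariants of the matroid if and only if $k=-1$.

\medskip
The paper is arranged as follows. In Section~\ref{sec:graphs} we formulate
Theorem~\ref{th:graphs} on graphs and give examples. In
Section~\ref{sec:arrangements} we formulate its extension to arrangements,
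Theorem~\ref{th:arr}, and Theorem~\ref{th:other} on the other values of $k$. In
Section~\ref{sec:residue} we construct the residue complex and state
Theorem~\ref{th:resolution}, which says that it is a minimal free resolution.
Section~\ref{sec:forms} contains the decomposition of the dual Koszul complex.
In Section~\ref{sec:proofs} we deduce from it Theorems~\ref{th:graphs},
\ref{th:arr}, and~\ref{th:resolution}. Section~\ref{sec:other} is devoted to
the proof of Theorem~\ref{th:other}.

\section{Power algebras of graphs}
\label{sec:graphs}

Fix a field $\K$. Let $G$ be a connected graph on the vertices $0,1,\dots,n$,
with multiple edges allowed but without loops. For a nonempty subset
$I\subseteq\{1,\dots,n\}$ and $i\in I$, let $d_I(i)$ be the number of edges
from $i$ to vertices not in $I$, and let $D_I=\sum_{i\in I}d_I(i)$.
Following~\cite{PS}, define two ideals in $S=\K[x_1,\dots,x_n]$ by
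$$
\I_G=\Big\langle\, \prod_{i\in I}x_i^{d_I(i)}\Big\rangle,
\qquad
\J_G=\Big\langle \Big(\sum_{i\in I}x_i\Big)^{D_I}\Big\rangle,
$$
where $I$ runs over all such subsets. Let $\A_G=S/\I_G$ and $\B_G=S/\J_G$. The
\emph{graded Betti numbers} of a graded quotient $\B$ of $S$ are
$\beta_{i,j}(\B)=\dim\Tor_i^S(\B,\K)_j$.

A partition $\Pi$ of the vertex set is \emph{connected} if each block induces a
connected subgraph. Let $|\Pi|$ be the number of blocks and $D_\Pi$ the number
of edges that join different blocks. Contract each block to a vertex and
discard the loops. Let $\mu_\Pi$ be the number of acyclic orientations of the
resulting graph whose only sink is the block containing $0$. Over any field we
have
\begin{equation}
\beta_{i,j}(\A_G)=\sum_{\Pi:\ |\Pi|=i+1,\ D_\Pi=j}\mu_\Pi ,
\label{eq:monomial}
\end{equation}
where the sum is over connected partitions~\cite{DS,MSW,MoSh}. Indeed, the
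cells of the minimal cellular resolution in~\cite[Section~6]{DS} are indexed by
these orientations, and the label of a cell has degree $D_\Pi$.

\begin{theorem}
Let $G$ be a connected graph with $N$ edges. Assume that the characteristic of
$\K$ is zero or at least $N$. Then, for all $i$ and $j$,
$$
\beta_{i,j}(\B_G)=\beta_{i,j}(\A_G)
=\sum_{\Pi:\ |\Pi|=i+1,\ D_\Pi=j}\mu_\Pi .
$$
\label{th:graphs}
\end{theorem}

This strengthens the equality $\Hilb\A_G=\Hilb\B_G$ of~\cite{PS}, which we will
not use.

\begin{example}
Let $G=K_5$. Every partition is connected, and $\mu_\Pi=(|\Pi|-1)!$. The
minimal free resolution of $\B_G$ has the form
$$
0\to S(-10)^{24}\to S(-9)^{60}\to S(-7)^{20}\oplus S(-8)^{30}
\to S(-4)^{5}\oplus S(-6)^{10}\to S .
$$
For $G=K_6$, the partitions with block sizes $(3,3)$ and $(4,1,1)$ give
$\beta_{1,9}=10$ and $\beta_{2,9}=30$. The Hilbert series records only the
difference of these two numbers.
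\end{example}

\begin{example}
Some restriction on the characteristic is needed already for the Hilbert
series, see~\cite{Sche}. The one in Theorem~\ref{th:graphs} is optimal. Let
$\K$ have characteristic $p$, and let $G$ be the triangle with simple edges
$01$ and $02$ and with the edge $12$ of multiplicity $p-1$. Then $N=p+1$ and
$$
\I_G=\langle x_1^p,\,x_2^p,\,x_1x_2\rangle,\qquad
\J_G=\langle x_1^p,\,x_2^p,\,(x_1+x_2)^2\rangle
=\langle x_1^p,\,(x_1+x_2)^2\rangle .
$$
Thus $\dim\A_G=2p-1$, while $\dim\B_G=2p$.
\end{example}

Let $a$ and $b$ be positive integers. Join $0$ to each other vertex by $a$
edges, and join any two other vertices by $b$ edges. For this graph,
Theorem~\ref{th:graphs} solves the problem on linear degree functions posed
in~\cite[Section~12]{PS}. The case $n=3$ is the theorem of Shan~\cite{Shan}.

\begin{corollary}
Let $\K$ have characteristic zero, let $\rho(s)=a+b(n-s)$, and let $\J_\rho$ be
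the ideal generated by $(\sum_{i\in I}x_i)^{|I|\rho(|I|)}$ for all nonempty
$I\subseteq\{1,\dots,n\}$. The $i$-th term of the minimal free resolution of
$S/\J_\rho$ is
$$
\bigoplus_{l_1,\dots,l_i}
S\Big(-\sum_{s=1}^i l_s\,\rho(l_1+\cdots+l_s)\Big)^{\binom{n}{l_1,\dots,l_i,\,n-l_1-\cdots-l_i}},
$$
where the sum is over positive integers with $l_1+\cdots+l_i\leq n$.
\end{corollary}

Indeed, here an acyclic orientation is a linear order on the blocks, and
$l_1,\dots,l_i$ are the sizes of the blocks that do not contain $0$.

\section{Power algebras of arrangements}
\label{sec:arrangements}

Let $V$ be a vector space of dimension $r$ over $\K$, and let $S=\Sym V$. An
\emph{arrangement} in $V$ is a list $E$ of $N$ nonzero linear forms that span
$V^*$. Repetitions are allowed. For $v\in V$, let $D(v)$ be the number of
$e\in E$ with $e(v)\neq0$. The \emph{central zonotopal algebra} of $E$ is
$$
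\B_E=S/\J_E,\qquad \J_E=\langle v^{D(v)}\mid v\in V\setminus\{0\}\rangle .
$$

For a sublist $Y\subseteq E$, let $\pi_Y=\prod_{e\in Y}e$. A sublist $F$ is a
\emph{flat} if it contains all members of $E$ that lie in its linear span
$\langle F\rangle$. For a flat $F$, let $V_F\subseteq V$ be the common kernel
of its members, and let
$$
S_F=\Sym V_F,\qquad c(F)=\dim V_F,\qquad D_F=|E\setminus F|,\qquad
\mu_F=|\mu(F,E)|,
$$
where $\mu$ is the M\"obius function of the lattice of flats. A flat gives two
smaller arrangements. The members of $E\setminus F$ restrict to an arrangement
$E/F$ in $V_F$, and $F$ itself is an arrangement in $V/V_F$. Their flats
correspond to the flats of $E$ above and below $F$, respectively. The inclusion
$V_F\subseteq V$ induces a homomorphism $\B_{E/F}\to\B_E$.

\begin{theorem}
Assume that the characteristic of $\K$ is zero or at least $N$. For every $i$,
the natural map
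$$
\bigoplus_{F:\ c(F)=i}\Tor_i^{S_F}(\B_{E/F},\K)\longrightarrow\Tor_i^S(\B_E,\K)
$$
is an isomorphism. The summand of the flat $F$ has dimension $\mu_F$ and is
concentrated in degree $D_F$. Thus
$$
\beta_{i,j}(\B_E)=\sum_{F:\ c(F)=i,\ D_F=j}\mu_F .
$$
\label{th:arr}
\end{theorem}

The cases $i=1$ and $i=r$ give the following statement.

\begin{corollary}
Under the same assumption, $\J_E$ is minimally generated by the powers
$v^{D(v)}$, with one nonzero vector $v$ taken from each line $V_F$, $c(F)=1$.
The socle of $\B_E$ is concentrated in degree $N-r$.
\label{cor:generators}
\end{corollary}

It is well known in characteristic zero that these powers generate the ideal,
see~\cite{HR,AP2}. The numbers in Theorem~\ref{th:arr} are also the Betti
numbers of the square-free monomial ideal generated by the cocircuits of the
matroid of $E$, see~\cite{Sta,NPS}.

For an integer $k$, Ardila and Postnikov~\cite{AP1} studied the algebra
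$$
\B_{E,k}=S\big/\langle v^{D(v)+k+1}\mid v\in V\setminus\{0\}\rangle ,
$$
which is zero by convention if some exponent is not positive. The values
$k=0,-1,-2$ give the external, central, and internal algebras of~\cite{HR}.

\begin{theorem}
Let $\K$ have characteristic zero. For every integer $k\neq-1$, there are two
arrangements $E$ and $E'$ in $\K^3$ with the same matroid such that $\B_{E,k}$
and $\B_{E',k}$ have different graded Betti numbers.
\label{th:other}
\end{theorem}

We will need one classical fact. Write $\dlog e=de/e$, and let $L(E)$ be the
$\K$-span of the forms $\dlog e_1\wedge\cdots\wedge\dlog e_r$ with $e_i\in E$.
By the theorem of Orlik and Solomon~\cite[Theorems~3.68 and~3.126]{OT}, which
holds over any field, $\dim L(E)=|\mu(\emptyset,E)|$. Hence
\begin{equation}
\dim L(E/F)=\mu_F .
\label{eq:OS}
\end{equation}

\section{The residue complex}
\label{sec:residue}

In this section $\K$ has characteristic zero. For a flat $F$, choose a constant
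volume form $\mathrm{vol}_F$ on $V_F$. Let $W_F$ be the linear span of the
rational forms
$$
\frac{\mathrm{vol}_F}{\prod_{e\in E\setminus F}e^{a_e}}
$$
on $V_F$ such that all $a_e\geq1$ and the $e$ with $a_e\geq2$ span $V_F^*$. In
particular, $W_E=\K$. We give the displayed form the degree $\sum a_e-c(F)$.
Vectors of $V_F$ act by differentiation and make $W_F$ a graded $S_F$-module.
Its lowest component has degree $D_F$ and equals
$\pi_{E\setminus F}^{-1}L(E/F)$, so it has dimension $\mu_F$. Let
$$
C_F=S\otimes_{S_F}W_F,\qquad C_i=\bigoplus_{F:\ c(F)=i}C_F .
$$

Suppose that $F'$ covers $F$, so that $V_{F'}$ is a hyperplane in $V_F$. Choose
a linear form $x$ on $V_F$ with kernel $V_{F'}$, and a vector $u\in V_F$ with
$x(u)=1$. With respect to the splitting $V_F=\K u\oplus V_{F'}$, a form
$\eta\in W_F$ has a Laurent expansion $\eta=\sum_j x^{-j-1}dx\wedge\eta_j$,
where the $\eta_j$ are rational forms on $V_{F'}$. Define
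$$
\res_{F'}\eta=\Res_{x=0}\big(\exp(-xu)\,\eta\big)
=\sum_{j\geq0}\frac{(-u)^j}{j!}\otimes\eta_j .
$$
Let $\partial$ act on $W_F$ as the sum of the maps $\res_{F'}$ over all flats
$F'$ that cover $F$.

\begin{lemma}
The map $\res_{F'}$ does not depend on the choices, and it extends to a
degree-preserving homomorphism $C_F\to C_{F'}$ of $S$-modules. Moreover,
$\partial^2=0$.
\end{lemma}

\begin{proof}
The members of $F'\setminus F$ are multiples of $x$ on $V_F$. Expanding the
other factors of the denominator in powers of $x$ can only raise their
exponents. A spanning set of $V_F^*$ restricts to a spanning set of $V_{F'}^*$.
Thus $\eta_j\in W_{F'}$. The map clearly preserves degrees and commutes with
the action of $V_{F'}$. Differentiation along $u$ replaces $\eta_j$ with
$-j\eta_{j-1}$, so it multiplies $\res_{F'}\eta$ by $u$. Hence the map is
$S_F$-linear.

Rescaling $x$ and $u$ does not change the residue. If we replace $u$ with
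$u+w$, where $w\in V_{F'}$, then the expansion of $\eta$ is acted on by
$\exp(xw)$. In the tensor product over $S_{F'}$ this cancels the new factor
$\exp(-xw)$.

Now let $F\subset F''$ and $c(F)=c(F'')+2$. Write $V_F=U\oplus V_{F''}$. The
flats $F'$ strictly between $F$ and $F''$ correspond to distinct lines
$U\cap V_{F'}$ in the plane $U$. Let $z$ denote the variable point of $U$,
regarded as an element of $S$. In $\exp(-z)\,\eta$, expand the exponential and
all factors $e\notin F''$ in power series on $U$. We get a sum of terms
$\xi\cdot\gamma$, where $\gamma\in C_{F''}$ and $\xi$ is a homogeneous rational
$2$-form on $U$ with poles only on these lines.

Choose coordinates $x,y$ on $U$ such that $U\cap V_{F'}=\{x=0\}$. The
composition $\res_{F''}\res_{F'}$ replaces each $\xi$ with
$\Res_{y=0}\Res_{x=0}\xi$. This number is zero unless $\xi$ is invariant under
scaling. In that case $\xi=g(t)\,dt\wedge\dlog y$ with $t=x/y$, and the number
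is $\Res_{t=0}g(t)\,dt$. The form $-g(t)\,dt$ is the contraction of $\xi$ with
the Euler vector field. So it is a rational $1$-form on the projective line of
$U$ that does not depend on $F'$. The sum of its residues is zero, and hence
$\partial^2=0$.
\end{proof}

We call $(C_*,\partial)$ the \emph{residue complex}. It is modelled on
Grothendieck's Cousin complex. Similar modules of rational functions, without
the factor $\pi_E$ in the denominator, were studied by Brion and
Vergne~\cite{BV}.

\begin{theorem}
Each $W_F$ is a free $S_F$-module generated by its lowest component, so that
$C_F\simeq S(-D_F)^{\mu_F}$. The residue complex
$$
0\to C_r\to\cdots\to C_1\to C_0=S
$$
is a minimal free resolution of $\B_E$.
\label{th:resolution}
\end{theorem}

\begin{example}
Let $V$ have a basis $x_1,x_2$ with dual coordinates $y_1,y_2$. Let $E$ consist
of the distinct forms $y_2-t_jy_1$, $j=1,\dots,s$, with multiplicities $n_j$.
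Then $\J_E$ is generated by the powers $(x_1+t_jx_2)^{N-n_j}$. Its $s-1$ basic
syzygies are
$$
\sum_{j=1}^s\ \Res_{t=t_j}\
\frac{(x_1+tx_2)^N\,t^a\,dt}{\prod_l(t-t_l)^{n_l+1}}=0,
\qquad a=0,\dots,s-2,
$$
where the $j$-th residue is a multiple of the $j$-th generator.
\end{example}

\section{Polynomial differential forms}
\label{sec:forms}

In this section the characteristic of $\K$ is zero or at least $N$. This
assumption passes to the arrangements $F$ and $E/F$.

For a polynomial $f\in\K[V]=\Sym V^*$ and $v\in V$, let $\deg_vf$ be the degree
of $f(w+tv)$ in $t$, where $w$ is a variable point of $V$. Let
$$
P_E=\{f\in\K[V]\mid \deg_vf<D(v)\textrm{ for all }v\neq0\}.
$$
The next lemma is known, see~\cite{BDR,HR,AP1}. We recall the short proof,
which works over any field.

\begin{lemma}
The space $P_E$ is spanned by the products $\pi_Y$ such that $E\setminus Y$
spans $V^*$.
\label{lem:span}
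\end{lemma}

\begin{proof}
These products clearly lie in $P_E$. We prove the converse by induction on $N$,
for arbitrary lists, which may contain zero forms and need not span $V^*$. If
$V=0$, both spaces equal $\K$. If $V\neq0$ and $E$ has no nonzero member, both
spaces are zero.

Otherwise, pick a nonzero $e\in E$ and let $f\in P_E$. Apply the induction
hypothesis to the list $E\setminus e$ restricted to $\ker e$. It shows that $f$
agrees on $\ker e$ with a combination of products $\pi_Y$, where $e\notin Y$
and $E\setminus Y$ spans $V^*$. After subtracting this combination, we have
$f=eg$. Then $g\in P_{E\setminus e}$, and we apply the induction hypothesis
to~$g$.
\end{proof}

Let $\Omega(V)=\K[V]\otimes\bigwedge V^*$ be the de Rham complex of $V$. It is
graded by the \emph{total degree}, in which both $\ell\in V^*$ and $d\ell$ have
degree $1$. The space $P_E$ is closed under differentiation, so
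$$
\Omega_E=P_E\otimes\textstyle\bigwedge V^*
$$
is a subcomplex of $\Omega(V)$.

\begin{lemma}
The space $H^i(\Omega_E)$, graded by total degree, is dual to
$\Tor_i^S(\B_E,\K)$. The natural maps in Theorem~\ref{th:arr} are dual to the
restrictions of forms to the subspaces $V_F$.
\label{lem:dual}
\end{lemma}

\begin{proof}
Differentiation gives a pairing between $S_j$ and $\K[V]_j$. It is perfect for
all $j<N$. In these degrees, $f$ is killed by $v^m$ if and only if $\deg_vf<m$,
so $(P_E)_j$ is the orthogonal complement of $(\J_E)_j$. By
Lemma~\ref{lem:span}, $P_E$ vanishes in degrees above $N-r$. The same is true
of $\B_E$. For $r\geq2$ this follows by taking $j=N-r+1<N$, and for $r\leq1$ it
is clear from the definition.

Thus $P_E$ is the graded dual of the $S$-module $\B_E$, and $\Omega_E$ is the
dual of the Koszul complex $\B_E\otimes\bigwedge V$. The map of Koszul
complexes induced by $V_F\subseteq V$ is dual to restriction.
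\end{proof}

The complex $\Omega(V)$ is spanned by products of factors $\ell$ and $d\ell$,
where $\ell\in V^*$. For a flat $F$, let us write $\wt_F\omega\leq w$ if
$\omega$ is a linear combination of products in which at most $w$ factors have
$\ell\notin\langle F\rangle$. Concretely, complete a basis $z$ of
$\langle F\rangle$ to a basis $(y,z)$ of $V^*$. Then the \emph{weight}
$\wt_F\omega$ is the degree of $\omega$ in the $y$'s and $dy$'s together. The
associated graded algebra of this filtration is
$\Omega(V_F)\otimes\Omega(V/V_F)$. Define
$$
\Theta_E=\{\omega\in\Omega(V)\mid \wt_F\omega<D_F\textrm{ for all flats }F\neq E\}.
$$
The same definition for the arrangement $F$ gives a space
$\Theta_F\subseteq\Omega(V/V_F)\subseteq\Omega(V)$. For $F=\emptyset$ it
equals~$\K$.

In characteristic zero, $\Theta_E$ is the inverse system of the superspace
version of $\B_E$, see~\cite{RTW,CL}, and the acyclicity in the next lemma can
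be found in~\cite{CL}.

\begin{lemma}
The space $\Theta_E$ is a subcomplex of $\Omega_E$. Its cohomology is
one-dimensional and is spanned by the constant $1$.
\label{lem:Theta}
\end{lemma}

\begin{proof}
We may assume that $E\neq\emptyset$. For $v\neq0$, the forms $e\in E$ that
vanish on $v$ make up a flat $F\neq E$ with $D_F=D(v)$. If $\wt_F\omega<D_F$,
then every coefficient $f$ of $\omega$ has $\deg_vf<D(v)$. Thus
$\Theta_E\subseteq\Omega_E$.

Let $\iota$ be the contraction with the Euler vector field, that is, the odd
derivation with $\iota(\ell)=0$ and $\iota(d\ell)=\ell$. Neither $d$ nor
$\iota$ raises any weight, so both preserve $\Theta_E$. The operator
$d\iota+\iota d$ multiplies a homogeneous form by its total degree. On
$\Theta_E$ the total degree is $\wt_\emptyset<N$, so it is either $0$ or
invertible in $\K$.
\end{proof}

Next we construct the closed forms. Let $T_F=\pi_{E\setminus F}\,L(E/F)$. This
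is a space of polynomial top forms on $V_F$ of total degree $D_F$, and it has
dimension $\mu_F$ by~\eqref{eq:OS}. Let us call a form on $V$ \emph{$F$-basic}
if it is a linear combination of the forms
$$
\pi_{(E\setminus F)\setminus Z}\ \bigwedge_{e\in Z}de ,
$$
where $Z\subseteq E\setminus F$ restricts to a basis of $V_F^*$. Each member of
$E\setminus F$ occurs in such a product exactly once, either as $e$ or as $de$.

\begin{lemma}
For every flat $F$, there is a space $\Phi_F$ of closed $F$-basic forms that
restriction to $V_F$ maps isomorphically onto $T_F$.
\label{lem:closed}
\end{lemma}

\begin{proof}
For $F=\emptyset$ take $\Phi_F=T_F$, since all top forms are closed. Let
$F\neq\emptyset$, so that $D_F<N$. For a maximal chain of flats
$F=F_0\subset F_1\subset\cdots\subset F_c=E$, the form
\begin{equation}
d\pi_{F_1\setminus F_0}\wedge d\pi_{F_2\setminus F_1}\wedge\cdots\wedge
d\pi_{F_c\setminus F_{c-1}}
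\label{eq:flag}
\end{equation}
is closed and $F$-basic. It is enough to show that the restrictions of these
forms span $T_F$.

Let $\omega_Y=\sum_{e\in Y}\dlog e$. Dividing by $\pi_{E\setminus F}$ and
passing to $E/F$, we reduce to the following claim. If $1,\dots,|E|$ are
invertible in $\K$, then $L(E)$ is spanned by the products
$\omega_{F_1\setminus F_0}\wedge\cdots\wedge\omega_{F_r\setminus F_{r-1}}$ over
the maximal chains of flats from $\emptyset$ to $E$.

We use induction on $r$, the case $r=0$ being trivial. Let $\eta\in L(E)$.
Applying $\iota$ to the identity $\omega_E\wedge\eta=0$, we get
$$
|E|\,\eta=\omega_E\wedge\iota\eta .
$$
The form $\iota\eta$ is a sum of elements of the spaces $L(H)$, where $H$ runs
over the flats with $c(H)=1$. By induction, $L(H)$ is spanned by the products
$\xi$ attached to maximal chains from $\emptyset$ to $H$. We have
$\omega_H\wedge\xi=0$, because this is an $r$-form on the $(r-1)$-dimensional
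space $V/V_H$. So $\omega_E\wedge\xi=\omega_{E\setminus H}\wedge\xi$, which is
up to sign the product attached to a maximal chain ending in $E$.
\end{proof}

The claim in this proof is a special case of the nondegeneracy of the
contravariant form of Schechtman and Varchenko~\cite{ScVa}. The following
decomposition is the main step of the paper.

\begin{proposition}
The wedge product gives an isomorphism of complexes
$$
\bigoplus_F\Phi_F\otimes\Theta_F\longrightarrow\Omega_E ,
$$
where the sum is over all flats and $\Phi_F$ has zero differential.
\label{prop:decomposition}
\end{proposition}

\begin{proof}
Let $\varphi\in\Phi_F$ and $\theta\in\Theta_F$. By Lemmas~\ref{lem:span}
and~\ref{lem:Theta}, the coefficients of $\varphi\wedge\theta$ are combinations
of products $\pi_{(E\setminus F)\setminus Z}\,\pi_Y$. Here $Z$ restricts to a
basis of $V_F^*$, and $Y\subseteq F$ is such that $F\setminus Y$ spans
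$\langle F\rangle$. Then $Z\cup(F\setminus Y)$ spans $V^*$, so
$\varphi\wedge\theta\in\Omega_E$. The map is a map of complexes because
$\varphi$ is closed.

For a form $\omega$ with $\wt_F\omega\leq D_F$, let
$\sigma_F\omega\in\Omega(V_F)\otimes\Omega(V/V_F)$ be its component of weight
$D_F$. Note that $\sigma_E$ is the identity. We establish three properties of
these maps.

\smallskip
(a) \emph{If $\omega\in\Omega_E$, then $\wt_F\omega\leq D_F$ and
$\sigma_F\omega\in T_F\otimes\Omega(V/V_F)$.}

Take coordinates $(y,z)$ as above and let $c=c(F)$. We may assume that $\omega$
is the product of $\pi_Y$, where $E\setminus Y$ spans $V^*$, with several
$dy$'s and $dz$'s. The list $Z=(E\setminus F)\setminus Y$ spans $V_F^*$, so
$\wt_F\pi_Y=D_F-|Z|\leq D_F-c$. The differentials contribute at most $c$ to the
weight. The weight equals $D_F$ only if $Z$ is a basis of $V_F^*$ and all
$dy$'s are present. In this case the first tensor factor of $\sigma_F\omega$ is
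the restriction of $\pi_{Y\setminus F}\,dy_1\wedge\cdots\wedge dy_c$, which
lies in $T_F$.

\smallskip
(b) \emph{If $\omega\in\Omega_E$ and $\sigma_H\omega=0$ for all flats
$H\subsetneq F$, then $\sigma_F\omega\in T_F\otimes\Theta_F$.}

Fix such an $H$. Choose coordinates $(y,w,z)$ such that $z$ is a basis of
$\langle H\rangle$ and $(w,z)$ is a basis of $\langle F\rangle$. Every monomial
of $\omega$ has degree less than $D_H$ in $y,dy,w,dw$. The monomials that
contribute to $\sigma_F\omega$ have degree $D_F$ in $y,dy$. So their degree in
$w,dw$ is less than $D_H-D_F=|F\setminus H|$. These are exactly the conditions
that define $\Theta_F$. It remains to use~(a).

\smallskip
(c) \emph{If $\varphi\in\Phi_F$ and $\theta\in\Theta_F$, then
$\sigma_F(\varphi\wedge\theta)=\varphi|_{V_F}\otimes\theta$, and
$\sigma_{F'}(\varphi\wedge\theta)=0$ for all flats $F'\not\supseteq F$.}

Each product in $\varphi$ consists of $D_F$ factors outside of
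$\langle F\rangle$, and $\theta$ has $F$-weight zero. This gives the first
formula. If $F'\not\supseteq F$, then $H=F\cap F'$ is a flat properly contained
in $F$. Therefore
$$
\wt_{F'}\theta\leq\wt_H\theta<|F\setminus F'|,
\qquad
\wt_{F'}\varphi\leq|E\setminus(F\cup F')| .
$$
The sum of the two weights is less than $D_{F'}$.

\smallskip
Now list the flats in a linear order that extends inclusion. Take a nonzero
element of $\bigoplus\Phi_F\otimes\Theta_F$, and let $F$ be the first flat at
which it has a nonzero component. By~(c) and Lemma~\ref{lem:closed}, its image
has nonzero $\sigma_F$. So the map is injective.

Conversely, take a nonzero $\omega\in\Omega_E$, and let $F$ be the first flat
with $\sigma_F\omega\neq0$. By~(b), (c), and Lemma~\ref{lem:closed}, we can
subtract from $\omega$ an element of $\Phi_F\wedge\Theta_F$ so that
$\sigma_{F'}$ vanishes for $F'=F$ and for all earlier flats. After finitely
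many steps $\sigma_E$ vanishes, which means that the remainder is zero. So the
map is surjective.
\end{proof}

\section{Proof of Theorems~\ref{th:graphs}, \ref{th:arr},
and~\ref{th:resolution}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:arr}]
By Proposition~\ref{prop:decomposition} and Lemma~\ref{lem:Theta},
$$
H^i(\Omega_E)=\bigoplus_{F:\ c(F)=i}\Phi_F .
$$
For the arrangement $E/F$, the same formula gives $H^{c(F)}(\Omega_{E/F})=T_F$.
This space has dimension $\mu_F$ and total degree $D_F$.

Restriction to $V_F$ maps $\Phi_F$ isomorphically onto $T_F$. If $F'\neq F$ and
$c(F')=c(F)$, then there is $e\in F'\setminus F$. Every product in an $F$-basic
form contains $e$ or $de$, so $\Phi_F$ restricts to zero on $V_{F'}$. Hence the
restriction map
$$
H^i(\Omega_E)\longrightarrow\bigoplus_{F:\ c(F)=i}H^i(\Omega_{E/F})
$$
is an isomorphism. The theorem follows from Lemma~\ref{lem:dual}.
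\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graphs}]
Let $V$ have the basis $x_1,\dots,x_n$ with dual coordinates $y_1,\dots,y_n$,
and put $y_0=0$. Let $E$ consist of one form $y_i-y_j$ for each edge $ij$ of
$G$. The flats $F$ correspond to the connected partitions $\Pi$, with
$c(F)=|\Pi|-1$ and $D_F=D_\Pi$. We have $\mu_F=\mu_\Pi$ by the theorem of
Greene and Zaslavsky~\cite[Theorem~7.3]{GZ}.

The vector $v=\sum_{i\in I}x_i$ has $D(v)=D_I$, so $\J_G\subseteq\J_E$. Each
line $V_F$ is spanned by such a vector, where $I$ is the block that does not
contain $0$. Thus $\J_G=\J_E$ by Corollary~\ref{cor:generators}. It remains to
compare Theorem~\ref{th:arr} with~\eqref{eq:monomial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:resolution}]
We use induction on $r$. For $r=1$, the forms $dx/x^{j+1}$, $j\geq N$, are a
basis of $W_\emptyset$, and $\partial$ sends them to $(-u)^j/j!$. So $\partial$
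is an isomorphism onto $\J_E=\langle u^N\rangle$.

Let $r\geq2$. For a flat $F\neq\emptyset$, the subcomplex
$\bigoplus_{F'\supseteq F}C_{F'}$ is obtained from the residue complex of $E/F$
by extension of scalars from $S_F$ to $S$. By induction, $W_F$ is free on its
lowest component, and this subcomplex is a minimal free resolution of
$S\otimes_{S_F}\B_{E/F}$. In particular, $C_0,\dots,C_{r-1}$ are free and
$\partial C_1\subseteq\J_E$.

Let $M_*$ be the minimal free resolution of $\B_E$. The identity of $S$ lifts
to a graded chain map $\alpha_i:C_i\to M_i$, $i\leq r-1$. On the subcomplex
above, $\alpha$ lifts the projection $S\otimes_{S_F}\B_{E/F}\to\B_E$. So it
induces on $C_F\otimes_S\K$ the natural map of Theorem~\ref{th:arr}. By that
theorem and Nakayama's lemma, $\alpha_i$ is an isomorphism for all $i\leq r-1$.

Consequently, the kernel $Z$ of $\partial:C_{r-1}\to C_{r-2}$ is isomorphic to
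$M_r=S(-N)^{\mu_\emptyset}$. We must show that
$\partial:C_r=W_\emptyset\to Z$ is bijective. If $\partial\eta=0$, then $\eta$
has no pole along any hyperplane, so it is a polynomial form. But all
homogeneous components of $\eta$ have coefficients of negative degree, so
$\eta=0$. Thus $\partial$ is injective. The components of degree $N$ in
$W_\emptyset$ and in $Z$ both have dimension $\mu_\emptyset$, and the second
one generates $Z$. Thus $\partial$ is surjective.
\end{proof}

\section{Other zonotopal algebras}
\label{sec:other}

In this section we prove Theorem~\ref{th:other}. Let $\K$ have characteristic
zero and let $V=\K^3$, with coordinates $x,y,z$. We regard the members of $E$
as lines in the projective plane. Let $\nu(v)=N-D(v)$ be the number of lines
through the point $v$, counted with multiplicity.

As in Lemma~\ref{lem:dual}, the $j$-th component of $\B_{E,k}$ is dual to the
space $P_j$ of homogeneous polynomials of degree $j$ that vanish at each point
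$v$ to order at least $j-N-k+\nu(v)$. The number $\beta_{3,j+3}$ is the
dimension of the socle in degree $j$. So it is the dimension of the cokernel of
the map
\begin{equation}
V\otimes P_{j+1}\longrightarrow P_j,\qquad v\otimes f\longmapsto\partial_vf .
\label{eq:socle}
\end{equation}

\subsection{The case $k\geq0$}
Take $N=k+6$ lines $e_1,\dots,e_N$, no three of which are concurrent. All such
arrangements have the same matroid. Fix vectors $v_{il}=v_{li}$ that represent
the nodes $e_i\cap e_l$, and let $j=2k+4$. Then $P_j$ consists of all forms of
degree $j$, and $P_{j+1}$ consists of the forms that vanish at the nodes.

The space $P_{j+1}$ is spanned by the products $h\,\pi_{E\setminus e_i}$ with
$\deg h=k$. Indeed, $f\in P_{j+1}$ agrees with one such product on each line
$e_i$, and $f$ minus the sum of these products is divisible by $\pi_E$.

The image of~\eqref{eq:socle} contains every form $g$ of degree $j$ that
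vanishes at the nodes, because
$\partial_x(xg)+\partial_y(yg)+\partial_z(zg)=(j+3)g$. The evaluations at the
nodes are linearly independent on $P_j$, because $j\geq N-2$. So the dual of
the cokernel consists of the functionals
$g\mapsto\sum_{i<l}\lambda_{il}\,g(v_{il})$ that kill all
$\partial_v(h\,\pi_{E\setminus e_i})$. Put
$s_{il}=s_{li}=\lambda_{il}\prod_{m\neq i,l}e_m(v_{il})$. We obtain that
$\beta_{3,j+3}$ is the dimension of the space of symmetric arrays
$(s_{il})_{i\neq l}$ such that
\begin{equation}
\sum_{l\neq i}s_{il}\,h(v_{il})\,e_l=0
\quad\textrm{for all $i$ and all forms $h$ of degree $k$.}
\label{eq:stress}
\end{equation}

First take lines tangent to a conic: $e_i=x+t_iy+t_i^2z$ with $t_i=i$. Then
$v_{il}=(t_it_l,\,-t_i-t_l,\,1)$. For fixed $i$, the values $h(v_{il})$ are
given by an arbitrary polynomial in $t_l$ of degree at most $k$.
So~\eqref{eq:stress} becomes
\begin{equation}
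\sum_{l\neq i}s_{il}\,t_l^a=0,\qquad a=0,\dots,k+2 .
\label{eq:moments}
\end{equation}
Let $R(t)=\prod_l(t-t_l)$. By Lagrange interpolation, $\sum_l g(t_l)/R'(t_l)=0$
whenever $\deg g\leq\deg R-2$. Hence $s_{il}=(t_i-t_l)^2/(R'(t_i)R'(t_l))$ is a
nonzero solution, and $\beta_{3,j+3}>0$.

It remains to find an arrangement for which~\eqref{eq:stress} has only the zero
solution. Let $k\geq1$. Keep $e_1,\dots,e_{N-1}$ and take $e_N=y$, with
$v_{iN}=(-t_i^2,0,1)$. No three lines are concurrent, because $t_i+t_l\neq0$.
Fix $i<N$. The coefficient of $x$ in~\eqref{eq:stress} for
$h=-z^{k-1}(y+t_iz)$, and the coefficient of $y$ for $h=z^k$, give
$$
\sum_{l<N,\ l\neq i}s_{il}\,t_l=0,\qquad
\sum_{l<N,\ l\neq i}s_{il}\,t_l+s_{iN}=0 .
$$
Thus $s_{iN}=0$, and~\eqref{eq:moments} holds with the sum taken over $l<N$.
For each $i$, these are $k+3$ independent equations in $k+4$ unknowns. So
$s_{il}=c_i(t_l-t_i)/R'(t_l)$ for some constants $c_i$, where now
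$R(t)=\prod_{l<N}(t-t_l)$. Symmetry gives $c_iR'(t_i)=-c_lR'(t_l)$ for all
distinct $i,l<N$. Since there are at least three indices, all $c_i$ vanish.

Let $k=0$. Choose a $3\times6$ matrix $\Gamma$ whose columns are six points
that do not lie on a conic, no three of them collinear. Let $e_1,\dots,e_6$ be
forms whose space of linear relations is the row space of $\Gamma$. By matroid
duality, any three of these forms are independent. A solution
of~\eqref{eq:stress} is a symmetric matrix with zero diagonal whose rows lie in
the row space of $\Gamma$. It equals $\Gamma^TB\,\Gamma$ for a symmetric matrix
$B$. The zero diagonal says that the quadratic form $B$ vanishes at the six
points, so $B=0$.

\subsection{The case $k=-2$}
Let $b_1$ and $b_2$ be distinct and different from $0$ and $1$. Let $E$ consist
of the forms $x$ and $y$, taken once, and the forms
$$
\ell_1=z+y+b_1x,\qquad \ell_2=z+y+b_2x,\qquad \ell_3=x+y,\qquad \ell_4=z,
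$$
taken twice. Then $N=10$. Three distinct lines meet only at the point
$o=(0,0,1)$, which lies on $x,y,\ell_3$, and at the point $o'=(0,1,-1)$, which
lies on $x,\ell_1,\ell_2$. So the matroid does not depend on $b_1$ and $b_2$.
Let $Q=\ell_1\ell_2\ell_3\ell_4$.

A sextic in $P_6$ vanishes at each point $v$ to order at least $\nu(v)-2$.
Along each line $\ell_i$ these orders add up to $8$, so the sextic is divisible
by $Q$. The remaining conditions say that the quotient vanishes at $o$ and
$o'$. Thus $\dim P_6=4$. The kernel of~\eqref{eq:socle} for $j=5$ is the space
of vector fields $\theta$ with quadratic coefficients that vanish at $o$ and
$o'$ and satisfy $\dv(Q\theta)=0$.

Let us first solve this equation without the vanishing conditions. It implies
that $\theta(\ell_i)=u_i\ell_i$ for some linear forms $u_i$. The quadratic
vector fields with this property correspond to the solutions of
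$\sum\lambda_iu_i\ell_i=0$, where $\sum\lambda_i\ell_i=0$ is the linear
relation among the $\ell_i$. They form a space of dimension $12-6=6$. The map
$\theta\mapsto\dv(Q\theta)/Q$ sends this space onto the linear forms, as one
sees on multiples of the Euler field. So the solutions form a space of
dimension $3$. This space contains the fields
$$
\theta_c=\nabla Q\times\sum_ic_i\frac{\nabla\ell_i}{\ell_i}
=\sum_{i<l}(c_l-c_i)\,\frac{Q}{\ell_i\ell_l}\,\nabla\ell_i\times\nabla\ell_l,
\qquad c\in\K^4,
$$
because $Q\theta_c$ is the cross product of two curl-free fields. The field
$\theta_c$ vanishes at the point $\ell_i\cap\ell_l$ if and only if $c_i=c_l$.
So the $\theta_c$ with $c_3=0$ are distinct and give all solutions.

Such a field vanishes at $o'$ if and only if $c_1=c_2$. It vanishes at $o$ if
and only if $c_1\ell_1+c_2\ell_2+c_4\ell_4$ is a multiple of $x+y$. Together
these conditions read $c_2=c_1$, $c_4=-2c_1$, and $c_1(b_1+b_2-2)=0$. Hence the
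kernel of~\eqref{eq:socle} has dimension $1$ for $(b_1,b_2)=(-1,3)$, and
dimension $0$ for $(b_1,b_2)=(2,3)$.

If these two algebras had the same graded Betti numbers, they would have the
same Hilbert series, and so the same $\dim P_5$. But then their numbers
$\beta_{3,8}$ would differ by $1$, a contradiction.

\subsection{The case $k\leq-3$}
Here we use the configuration of Ziegler~\cite{Zie}. Take six points
$p_1,p_2,p_3,q_1,q_2,q_3$, either general in the plane or general on a smooth
conic. Let $E$ consist of the nine lines $p_iq_l$ and of $-3-k$ general lines.

In both cases the six points are triple points, and all other intersection
points are double. Indeed, a further triple point would lie on three lines that
match the $p_i$ with the $q_l$. Once five of the points are fixed on the conic,
this happens for only finitely many positions of the sixth. So the two
arrangements have the same matroid.

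Since $N=6-k$, we have $D(v)+k+1=7-\nu(v)$. The ideal therefore starts in
degree $4$, where it is spanned by the fourth powers of the six points. These
powers are independent, since each point is separated from the other five by a
union of three lines. The number $\beta_{2,5}$ counts the linear syzygies among
them. Their multiples in the $21$-dimensional space $S_5$ span the orthogonal
complement of the space of quintics that are singular at the six points. If the
latter space has dimension $h$, then
$$
\beta_{2,5}=18-(21-h)=h-3 .
$$

Suppose that the points lie on a conic. Multiplying the conic by the cubics
through the six points, we get $h\geq4$. Suppose that they do not. The conic
$C$ through any five of them misses the sixth. The quintics $C^2\ell$, with
$\ell$ linear, are singular at the five points and have arbitrary value and
first derivatives at the sixth. So the $18$ conditions are independent, and
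$h=3$. Thus $\beta_{2,5}$ is positive in the first case and zero in the second.
This completes the proof of Theorem~\ref{th:other}.\qed

\begin{thebibliography}{MoSh}

\bibitem[AP1]{AP1} {\sc F.~Ardila, A.~Postnikov:} Combinatorics and geometry of
power ideals, {\it Transactions of the AMS \bf 362} (2010), 4357--4384.

\bibitem[AP2]{AP2} {\sc F.~Ardila, A.~Postnikov:} Two counterexamples for power
ideals of hyperplane arrangements (correction to~\cite{AP1}), arXiv:1211.1368.

\bibitem[BDR]{BDR} {\sc C.~de~Boor, N.~Dyn, A.~Ron:} On two polynomial spaces
associated with a box spline, {\it Pacific Journal of Mathematics \bf 147}
(1991), 249--267.

\bibitem[BV]{BV} {\sc M.~Brion, M.~Vergne:} Arrangement of hyperplanes.~I.
Rational functions and Jeffrey--Kirwan residue, {\it Annales Scientifiques de
l'\'Ecole Normale Sup\'erieure \bf 32} (1999), 715--741.

\bibitem[CL]{CL} {\sc C.~Crowley, M.~Larson:} Cohomological aspects of power
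ideals, arXiv:2604.06601.

\bibitem[DS]{DS} {\sc A.~Dochtermann, R.~Sanyal:} Laplacian ideals,
arrangements, and resolutions, {\it Journal of Algebraic Combinatorics \bf 40}
(2014), 805--822.

\bibitem[GZ]{GZ} {\sc C.~Greene, T.~Zaslavsky:} On the interpretation of
Whitney numbers through arrangements of hyperplanes, zonotopes, non-Radon
partitions, and orientations of graphs, {\it Transactions of the AMS \bf 280}
(1983), 97--126.

\bibitem[HR]{HR} {\sc O.~Holtz, A.~Ron:} Zonotopal algebra, {\it Advances in
Mathematics \bf 227} (2011), 847--894.

\bibitem[MSW]{MSW} {\sc M.~Manjunath, F.-O.~Schreyer, J.~Wilmes:} Minimal free
resolutions of the $G$-parking function ideal and the toppling ideal,
{\it Transactions of the AMS \bf 367} (2015), 2853--2874.

\bibitem[MoSh]{MoSh} {\sc F.~Mohammadi, F.~Shokrieh:} Divisors on graphs,
connected flags, and syzygies, {\it International Mathematics Research Notices}
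(2014), no.~24, 6839--6905.

\bibitem[NPS]{NPS} {\sc I.~Novik, A.~Postnikov, B.~Sturmfels:} Syzygies of
oriented matroids, {\it Duke Mathematical Journal \bf 111} (2002), 287--317.

\bibitem[OT]{OT} {\sc P.~Orlik, H.~Terao:} {\it Arrangements of Hyperplanes,}
Springer, Berlin, 1992.

\bibitem[PS]{PS} {\sc A.~Postnikov, B.~Shapiro:} Trees, parking functions,
syzygies, and deformations of monomial ideals, {\it Transactions of the AMS
\bf 356} (2004), 3109--3142.

\bibitem[RTW]{RTW} {\sc B.~Rhoades, V.~Tewari, A.~Wilson:} Tutte polynomials in
superspace, arXiv:2404.01450.

\bibitem[ScVa]{ScVa} {\sc V.~Schechtman, A.~Varchenko:} Arrangements of
hyperplanes and Lie algebra homology, {\it Inventiones Mathematicae \bf 106}
(1991), 139--194.

\bibitem[Sche]{Sche} {\sc H.~Schenck:} Linear systems on a special rational
surface, {\it Mathematical Research Letters \bf 11} (2004), 697--713.

\bibitem[Shan]{Shan} {\sc J.~J.~Shan:} A special case of Postnikov--Shapiro
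conjecture, arXiv:1307.5895.

\bibitem[Sta]{Sta} {\sc R.~P.~Stanley:} Cohen--Macaulay complexes, in
{\it Higher Combinatorics,} Reidel, Dordrecht, 1977, 51--62.

\bibitem[Zie]{Zie} {\sc G.~M.~Ziegler:} Combinatorial construction of
logarithmic differential forms, {\it Advances in Mathematics \bf 76} (1989),
116--154.

\end{thebibliography}
\end{document}
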